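\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oF}{\overline{\F}}

\title[Sharp stabilization of isogeny spaces]{A short proof of sharp stabilization for isogeny spaces of supersingular Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi,\psi$ be supersingular Drinfeld $\F_q[T]$-modules of rank $r\geq 2$ whose characteristic has degree $d$. Micheli and Papikian showed that the morphisms $\phi\to\psi$ of $\tau$-degree at most $s$ form an $\F_q$-space of dimension
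\[
r(s+1)-\tfrac{r(r-1)(d-1)}{2}
\]
once $s\geq r^2(r-1)(d-1)/2$. We give a short proof by linear algebra. It works in the range $s\geq (r-1)(d-1)-1$, which they conjectured for all $r$ and obtained for $r=2$ by automorphic methods. The threshold comes from an explicit formula for isogenies, and the constant from a count of triangular matrices.
\end{abstract}

\maketitle

%=============================================
\section{Introduction}

\subsection*{Motivation and main results}
Let $\fp$ be a prime of $A=\F_q[T]$ of degree $d$. To two supersingular Drinfeld modules $\phi,\psi$ of rank $r\geq 2$ over $\oF_\fp$ one attaches the $\F_q$-vector spaces
\[
\cM_s=\cM_s(\phi,\psi)=\{u\in\Hom(\phi,\psi):\deg_\tau u\leq s\}.
\]
Restricting these morphisms to torsion points produces rank-metric and sum-rank-metric codes, whose rates are governed by $\dim_{\F_q}\cM_s$; see \cite{MP,GMP}. The purpose of this paper is to give an elementary proof of the following formula.

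\begin{thm}\label{thmA}
For every integer $s\geq (r-1)(d-1)-1$,
\begin{equation}\label{eqMain}
\dim_{\F_q}\cM_s(\phi,\psi)=r(s+1)-\frac{r(r-1)(d-1)}{2}.
\end{equation}
\end{thm}

The formula is due to Micheli and Papikian. They proved it for $s\geq r^2(r-1)(d-1)/2$ in every rank \cite[Thm.~1.1]{MP}, and for $s\geq d-2$ in rank $2$ \cite[Thm.~1.2]{MP}. Theorem~\ref{thmA} contains both results. Its range is the one they conjectured \cite[Conj.~3.10]{MP}; the conjecture is restated in \cite{GMP}, and we know of no earlier proof for $r\geq 3$. The range cannot be enlarged (Proposition~\ref{propSharp}).

The proof in \cite{MP} for general $r$ starts from Gekeler's theorem \cite{Gekeler} that $\End(\phi)$ is a maximal order in a division algebra. It then uses the discriminant of this order, the structure of the algebra at $\infty$, and successive-minima bases. The sharp range in rank $2$ is obtained separately, from theta series and the polynomiality of cuspidal $L$-functions. None of these tools is needed here. Beyond the definitions and linear algebra, we use two facts about extensions of finite fields: the surjectivity of the trace, and Galois descent for vector spaces.

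\subsection*{Divided differences and triangular matrices}
After rescaling, $\phi_\fp=\psi_\fp=\tau^{rd}$, and this element is central among twisted Laurent polynomials over $\F_{q^{rd}}$. The commuting operators $X(w)=\psi_Tw$ and $Y(w)=w\phi_T$ therefore satisfy $\fp(X)=\fp(Y)$. It follows that every value $u$ of the divided difference
\[
\frac{\fp(X)-\fp(Y)}{X-Y}\in\F_q[X,Y]
\]
satisfies $\psi_Tu=u\phi_T$. The lowest exponent of such a $u$ is a multiple of $d$. So if we apply the divided difference to $a\tau^e$ with $e>-d$, all negative powers of $\tau$ must cancel. This yields isogenies with every possible leading coefficient in each degree
\[
e+r(d-1)\geq (r-1)(d-1),
\]
and reduces Theorem~\ref{thmA} to the case of large $s$. For large $s$, Galois descent replaces $\cM_s$ by a space of $r\times r$ polynomial matrices that are triangular, in suitable bases, at the $d$ roots of $\fp$. These can be counted directly.

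Several of the ingredients have appeared before. The divided difference is the Casimir element of the Frobenius algebra $A$ over $\F_q[\fp]$, and using such an element to produce homomorphisms is the averaging device of Gasch\"utz and Ikeda \cite{Ikeda}. The same polynomial occurs in explicit formulas for the Weil pairing of Drinfeld modules \cite{vdH,Katen}. The modules used in the count are Anderson's motives \cite{Anderson}, with the filtration by degree that goes back to Drinfeld \cite{Drinfeld}. Following the jumps of $\dim\cM_s$ one degree at a time is how \cite[\S 6.1]{MP} treats the special case $\phi_T=\psi_T=t+\tau^r$. The step that gives the sharp range, and which we have not seen elsewhere, is to apply the divided difference to negative powers of $\tau$.

\subsection*{Organization}
Section~\ref{sSupersingular} recalls the definitions and normalizes $\phi$ and $\psi$. Theorem~\ref{thmA} is proved in Section~\ref{sStabilization}. Section~\ref{sExamples}, which the proof does not use, works out the construction in a small case and shows that the threshold is optimal.

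%=============================================
\section{Supersingular Drinfeld modules}\label{sSupersingular}

The material of this section is standard, and we include the short proofs.

\subsection{Notation and basic definitions}
We identify $\fp$ with its monic generator, and write $t$ for the image of $T$ in $\F_\fp=A/\fp$. The roots of $\fp$ are simple. They are the elements $t_i=t^{q^i}$, $i\in\Z$, and
\begin{equation}\label{eqRoots}
t_i=t_j\iff i\equiv j\pmod d.
\end{equation}

For a field $\F_q\subseteq k\subseteq\oF_\fp$, let $k\{\tau,\tau^{-1}\}$ be the ring of finite sums $\sum_{i\in\Z}a_i\tau^i$ with $a_i\in k$, multiplied by the rule $\tau^ia=a^{q^i}\tau^i$. The sums without negative exponents form the subring $k\{\tau\}$. The smallest and largest exponents occurring in $u\neq0$ are its \emph{height} $\Ht(u)$ and its \emph{degree} $\deg_\tau u$. We put $\deg_\tau0=-\infty$, so that $\cM_s=0$ for $s<0$.

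A \emph{Drinfeld module} of rank $r$ over $\oF_\fp$ is given by an element $\phi_T\in\oF_\fp\{\tau\}$ of degree $r$ with constant term $t$. For $a\in A$ one writes $\phi_a=a(\phi_T)$. The module is \emph{supersingular} if $\Ht(\phi_\fp)=rd$, that is, if $\phi_\fp$ is a monomial. The \emph{morphisms} from $\phi$ to $\psi$ form the $A$-module
\[
\Hom(\phi,\psi)=\{u\in\oF_\fp\{\tau\}:\psi_Tu=u\phi_T\},
\]
on which $a\in A$ acts by $u\mapsto u\phi_a$. Its nonzero elements are the \emph{isogenies}.

\subsection{Monic models}
Let $\phi$ and $\psi$ be supersingular of rank $r$. From now on
\[
n=rd,\qquad k=\F_{q^n},\qquad R=k\{\tau\}.
\]
We normalize as in \cite[Prop.~4.2]{Gekeler} and \cite[Lem.~2.2]{MP}. If $c^{q^r-1}$ is the leading coefficient of $\phi_T$, then $c\phi_Tc^{-1}$ is monic. Conjugating $\phi$ or $\psi$ by a nonzero constant affects neither supersingularity nor $\dim_{\F_q}\cM_s$, so we assume that \emph{$\phi_T$ and $\psi_T$ are monic}. Then
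\begin{equation}\label{eqFrob}
\phi_\fp=\psi_\fp=\tau^n.
\end{equation}
An element of $\oF_\fp\{\tau\}$ commutes with $\tau^n$ exactly when it lies in $R$. Hence $\phi_T$, $\psi_T$ and all morphisms $\phi\to\psi$ lie in $R$.

\begin{lem}\label{lemEnds}
Suppose that $0\neq u\in k\{\tau,\tau^{-1}\}$ satisfies $\psi_Tu=u\phi_T$. Then $d$ divides $\Ht(u)$, and the leading coefficient of $u$ lies in $\F_{q^r}$.
\end{lem}

\begin{proof}
Let $b\tau^h$ and $c\tau^s$ be the lowest and highest terms of $u$. The coefficients of $\tau^h$ in the equation give $tb=bt_h$, so $d\mid h$ by \eqref{eqRoots}. The coefficients of $\tau^{s+r}$ give $c^{q^r}=c$.
\end{proof}

%=============================================
\section{Stabilization via divided differences}\label{sStabilization}

We first show that $\dim_{\F_q}\cM_s$ grows by exactly $r$ at each step in the range of Theorem~\ref{thmA}. We then compute it for large $s$.

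\subsection{Isogenies with prescribed leading term}

\begin{prop}\label{propJump}
For $s\geq(r-1)(d-1)$, taking the coefficient of $\tau^s$ gives an isomorphism of $\F_q$-vector spaces $\cM_s/\cM_{s-1}\cong\F_{q^r}$.
\end{prop}

\begin{proof}
The map is injective, and it takes values in $\F_{q^r}$ by Lemma~\ref{lemEnds}. To prove surjectivity, write $\fp=\sum_{m=0}^dp_mT^m$ with $p_d=1$, and for $w\in k\{\tau,\tau^{-1}\}$ put
\begin{equation}\label{eqN}
N(w)=\sum_{m=1}^dp_m\sum_{i=0}^{m-1}\psi_T^{\,i}\,w\,\phi_T^{\,m-1-i}.
\end{equation}
By telescoping and \eqref{eqFrob},
\[
\psi_TN(w)-N(w)\phi_T=\psi_\fp w-w\phi_\fp=\tau^nw-w\tau^n=0.
\]

Given $c\in\F_{q^r}^\times$, choose $a\in k$ with $\Tr_{k/\F_{q^r}}(a)=c$, and set
\[
u=N(a\tau^e),\qquad e=s-r(d-1)\geq-(d-1).
\]
All exponents occurring in $u$ lie between $e$ and $s$. Only the terms of \eqref{eqN} with $m=d$ reach $\tau^s$, so the coefficient of $\tau^s$ is $\sum_{i=0}^{d-1}a^{q^{ri}}=c$. Finally, $\Ht(u)\geq e>-d$, and $d\mid\Ht(u)$ by Lemma~\ref{lemEnds}. Thus $\Ht(u)\geq0$, and $u\in\cM_s$.
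\end{proof}

\subsection{The dimension for large \texorpdfstring{$s$}{s}}\label{ssLarge}
Let $R_\phi$ denote $R$ regarded as a $k[T]$-module, with $k$ acting by left multiplication and $T\cdot x=x\phi_T$. The elements $\tau^i\phi_T^{\,m}$ with $0\leq i<r$ and $m\geq0$ are monic, and there is exactly one of each degree. They therefore form a $k$-basis of $R$, and $R_\phi$ is free over $k[T]$ on $1,\tau,\dots,\tau^{r-1}$. The $k$-span of $\tau^i,\tau^{i+1},\dots$ is the submodule $\tau^iR$, and by \eqref{eqFrob},
\begin{equation}\label{eqpActs}
\fp\cdot x=\tau^nx.
\end{equation}
All of this applies to $R_\psi$ as well. Consider the $k$-vector spaces
\begin{align*}
U&=\Hom_{k[T]}(R_\psi,R_\phi),\\
U_s&=\{f\in U:\deg_\tau f(x)\leq s+\deg_\tau x\text{ for all }x\in R\},\\
W&=\{f\in U:f(\tau^iR)\subseteq\tau^iR\text{ for all }i\geq0\}.
\end{align*}

An element $f\in U$ amounts to an arbitrary choice of $f(1),\dots,f(\tau^{r-1})$. Since $f(\tau^i\psi_T^{\,m})=f(\tau^i)\phi_T^{\,m}$, it lies in $U_s$ if and only if $\deg_\tau f(\tau^i)\leq s+i$ for $0\leq i<r$. So $U$ is the increasing union of the $U_s$, and for $s\geq0$,
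\begin{equation}\label{eqUs}
\dim_kU_s=\sum_{i=0}^{r-1}(s+i+1)=r(s+1)+\binom r2.
\end{equation}

\begin{lem}\label{lemDescent}
We have $\dim_{\F_q}\cM_s=\dim_k(U_s\cap W)$.
\end{lem}

\begin{proof}
We use Galois descent \cite[Lem.~2.3.8]{GS}: if $G=\Gal(k/\F_q)$ acts semilinearly on a $k$-vector space $V$, then $\dim_{\F_q}V^G=\dim_kV$.

For $f\in V=U_s\cap W$, put $(\sigma f)(x)=\tau^{-1}f(\tau x)$, which lies in $R$ because $f(\tau R)\subseteq\tau R$. The map $\sigma f$ is again $k[T]$-linear. It belongs to $V$, since left multiplication by $\tau^{\pm1}$ shifts both height and degree by $\pm1$. For $a\in k$ we have $\sigma(af)=a^{1/q}\sigma f$, and $\sigma^n=1$ by \eqref{eqpActs}, because $f$ commutes with $\fp$. Thus $\sigma$ defines a semilinear action of $G$ on $V$.

An element $f\in V$ is fixed exactly when it is left $R$-linear, that is, when $f(x)=xu$ for some $u\in R$. A map of this form preserves every $\tau^iR$. It commutes with $T$ if and only if $\psi_Tu=u\phi_T$, and it then lies in $U_s$ if and only if $\deg_\tau u\leq s$. Hence $V^G\cong\cM_s$.
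\end{proof}

\begin{lem}\label{lemCodim}
We have $\dim_kU/W=d\binom r2$.
\end{lem}

\begin{proof}
On the line $\tau^iR/\tau^{i+1}R$, the element $T$ acts as the scalar $t_i$. So in $R_\phi$,
\[
\frac{\fp(T)}{T-t_i}\cdot\tau^i\equiv\fp'(t_i)\,\tau^i\pmod{\tau^{i+1}R},\qquad\fp'(t_i)\neq0.
\]
Let $v_i$ be the class of the left-hand side in $R_\phi/\fp R_\phi=R/\tau^nR$. Then $T\cdot v_i=t_iv_i$, and $v_i,\dots,v_{n-1}$ is a basis of $\tau^iR/\tau^nR$ for each $0\leq i<n$. Define $w_0,\dots,w_{n-1}\in R_\psi/\fp R_\psi$ in the same way.

By \eqref{eqRoots}, a $k$-linear map $w_i\mapsto\sum_jc_{ij}v_j$ commutes with $T$ if and only if $c_{ij}=0$ whenever $i\not\equiv j\pmod d$. Such a map is thus given by $d$ arbitrary $r\times r$ matrices, one for each residue class. Every such map is the reduction of some $f\in U$, because $R_\psi$ is free. Since $f(\tau^nx)=\tau^nf(x)$, the condition defining $W$ need only be checked for $0\leq i<n$, where it says that $c_{ij}=0$ for $j<i$. So $f\in W$ if and only if all $d$ matrices are upper triangular, and this is a condition of codimension $d\binom r2$.
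\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem~\ref{thmA}]
As $U/W$ is finite-dimensional, the map $U_s\to U/W$ is surjective for all large $s$. For these $s$, Lemmas~\ref{lemDescent} and~\ref{lemCodim} together with \eqref{eqUs} give
\[
\dim_{\F_q}\cM_s=\dim_kU_s-\dim_kU/W=r(s+1)-(d-1)\binom r2.
\]
By Proposition~\ref{propJump}, the difference $\dim_{\F_q}\cM_s-r(s+1)$ is constant for $s\geq(r-1)(d-1)-1$. The formula therefore holds in this whole range.
\end{proof}

In \cite[Conj.~3.10]{MP} the conjecture is phrased as a bound on successive minima. That form follows from Proposition~\ref{propJump} alone.

\begin{cor}
The $A$-module $\Hom(\phi,\psi)$ is generated by $\cM_{(r-1)d}$. In particular, its successive minima, measured by $\tau$-degree, are at most $(r-1)d$.
\end{cor}

\begin{proof}
Let $u$ be an isogeny of degree $s>(r-1)d$. Then $s-r\geq(r-1)(d-1)$, so some isogeny $v$ of degree $s-r$ has the same leading coefficient as $u$. Now $u-v\phi_T\in\cM_{s-1}$, and we conclude by induction on $s$.
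\end{proof}

%=============================================
\section{Examples}\label{sExamples}

We keep the normalization of Section~\ref{sSupersingular}.

\subsection{The case \texorpdfstring{$r=d=2$}{r=d=2}}
Let $\fp=T^2+p_1T+p_0$, and let $\phi_T=t+g\tau+\tau^2$ and $\psi_T=t+h\tau+\tau^2$ be supersingular. Here $N(w)=\psi_Tw+w\phi_T+p_1w$, so for $a\in\F_{q^4}$,
\[
N(a\tau^{-1})=a(t+t_{-1}+p_1)\tau^{-1}+\bigl(ha^q+ag^{1/q}\bigr)+\bigl(a+a^{q^2}\bigr)\tau.
\]
The first term vanishes because $t$ and $t_{-1}$ are the two roots of $\fp$. This is the cancellation predicted by Lemma~\ref{lemEnds}. What remains is a morphism $\phi\to\psi$ whose coefficient of $\tau$ runs through $\F_{q^2}$ as $a$ varies.

\subsection{Frobenius twists and optimality of the threshold}
For $d=1$, Theorem~\ref{thmA} covers all $s\geq-1$. For $d\geq2$, every supersingular $\psi$ belongs to a pair for which the threshold is exact.

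\begin{prop}\label{propSharp}
Let $d\geq2$, let $\psi$ be supersingular of rank $r$, and define $\phi$ by $\phi_T=\tau^d\psi_T\tau^{-d}$. Then $\phi$ is supersingular, and \eqref{eqMain} fails at $s=(r-1)(d-1)-2$.
\end{prop}

\begin{proof}
The element $\phi_T$ is monic of degree $r$ with constant term $t_d=t$, and $\phi_\fp=\tau^n$. This proves the first claim.

Put $s_0=(r-1)(d-1)-1$. Let $u\in\cM_{s_0}(\phi,\psi)$, and let $c\in\F_{q^r}$ be its coefficient of $\tau^{s_0}$. The element $u\tau^d$ commutes with $\psi_T$, so $f(x)=xu\tau^d$ is an endomorphism of the free $k[T]$-module $R_\psi$. It raises heights, and so is nilpotent modulo $\fp$. As $k[T]/(\fp)$ is a product of fields, $\fp$ divides the trace of $f$.

On the other hand $s_0+d=r(d-1)$, so
\[
f(\tau^i)=c^{q^i}\tau^i\psi_T^{\,d-1}+\bigl(\text{terms of degree less than }i+r(d-1)\bigr).
\]
In the basis $1,\tau,\dots,\tau^{r-1}$, the diagonal entry of $f$ at $\tau^i$ is therefore $c^{q^i}T^{d-1}$ plus lower powers of $T$. The trace of $f$ thus has degree less than $d$, and must vanish. Its coefficient of $T^{d-1}$ gives $\Tr_{\F_{q^r}/\F_q}(c)=0$. Hence $\dim_{\F_q}\cM_{s_0}/\cM_{s_0-1}\leq r-1$. Since \eqref{eqMain} holds at $s_0$, it fails at $s_0-1$.
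\end{proof}

%=============================================
\begin{thebibliography}{GMP26}

\bibitem[And86]{Anderson}
G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem[Dri77]{Drinfeld}
V.~G. Drinfeld, \emph{Commutative subrings of certain noncommutative rings}, Funct. Anal. Appl. \textbf{11} (1977), 9--12.

\bibitem[Gek91]{Gekeler}
E.-U. Gekeler, \emph{On finite Drinfeld modules}, J. Algebra \textbf{141} (1991), 187--203.

\bibitem[GMP26]{GMP}
A.~Giannoni, G.~Micheli, and M.~Papikian, \emph{A general construction of codes from Drinfeld modules}, preprint (2026), arXiv:2609.01484.

\bibitem[GS06]{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Studies in Advanced Mathematics, vol.~101, Cambridge University Press, 2006.

\bibitem[Ike53]{Ikeda}
M.~Ikeda, \emph{On a theorem of Gasch\"utz}, Osaka Math. J. \textbf{5} (1953), 53--58.

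\bibitem[Kat20]{Katen}
J.~Katen, \emph{Explicit Weil-pairing for Drinfeld modules}, arXiv:2010.05283 (2020).

\bibitem[MP26]{MP}
G.~Micheli and M.~Papikian, \emph{Stabilization of isogeny spaces between supersingular Drinfeld modules}, preprint (2026), arXiv:2604.17080.

\bibitem[vdH04]{vdH}
G.-J. van der Heiden, \emph{Weil pairing for Drinfeld modules}, Monatsh. Math. \textbf{143} (2004), 115--143.

\end{thebibliography}

\end{document}
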